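\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Cx}{\mathcal C}
\newcommand{\oCx}{\widetilde{\mathcal C}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\BN}{\mathit{BN}}
\newcommand{\tot}{\mathit{tot}}
\newcommand{\dd}{\mathbf d}
\newcommand{\hh}{\mathbf h}
\newcommand{\od}{\widetilde{\mathbf d}}
\newcommand{\oh}{\widetilde{\mathbf h}}
\newcommand{\oD}{\widetilde\delta}
\newcommand{\oO}{\widetilde\Omega}

\begin{document}

\title{The obstruction to an odd Bar-Natan perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
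We determine when Bar-Natan's perturbation of Khovanov homology lifts to the odd theory modulo $4$. It does so exactly when the Sarkar--Seed--Szab\'o complex is trivial to first order in the variable $W$. The same computation identifies the second differential of Szab\'o's spectral sequence with the commutator of Turner's differential and the odd Bockstein. Among non-split positive braid links, only the connected sums of two-strand torus links admit a lift, and only they have torsion-free odd Khovanov homology.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology over $\F_2$ has two integral lifts, the original even theory \cite{Kh} and the odd theory of Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS}. The even theory has perturbations due to Lee \cite{Lee} and Bar-Natan \cite{BN}, which underlie Rasmussen's invariant \cite{Ras}. It is natural to ask whether the odd theory can be perturbed in the same way. Putyra's chronological Frobenius systems \cite{Put} give such a perturbation only after imposing the relation $2H=0$ on Bar-Natan's variable. Accordingly, the concordance invariants drawn from the odd theory \cite{SScS,DLS} pair it with the even or the mod $2$ Bar-Natan complex. In another direction, Szab\'o perturbed the mod $2$ differential by terms of higher homological degree \cite{Sz}, and Beier lifted these terms to the odd theory \cite{Bei}. Sarkar, Seed and Szab\'o \cite{SSS} combined Bar-Natan's perturbation and Szab\'o's into a complex $\Cx_\tot$ over $\F_2[H,W]$. Putyra and Shumakovitch \cite{PS} studied the operations generated by the even and odd Bocksteins $\beta_e$ and $\beta_o$, and found by computer that the two need not commute.

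We show that the question of an odd Bar-Natan perturbation is governed by $\Cx_\tot$. Section~\ref{sec:back} recalls the complexes involved. Section~\ref{sec:con} puts signs on Bar-Natan's edge maps and computes the square of the resulting operator. Section~\ref{sec:inv} turns this square into a link invariant, Section~\ref{sec:prop} proves the lifting criterion, and Section~\ref{sec:pos} treats positive braids.

\subsection*{Construction}
(Proposition~\ref{prop:main}.) Write the differential of $\Cx_\tot$ as $\delta_\BN+W\Omega+\cdots$. We construct an operator $\oD$ over $\Z[H]$ that equals the odd differential at $H=0$ and Bar-Natan's differential modulo $2$. It satisfies
\[
\oD^{\,2}=2H\,\oO,\qquad\text{with }\oO\equiv\Omega\pmod 2.
\]

\subsection*{Properties}
\begin{itemize}[leftmargin=*]
\item (Proposition~\ref{prop:lift}.) The Bar-Natan complex of a link has an odd lift over $\Z/4$ if and only if $\Omega$ is null-homotopic. The lift is not assumed to come from a TQFT, or even from a cube of resolutions.
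\item (Proposition~\ref{prop:d2}.) Let $d_2$ be Szab\'o's second differential, $\tau$ Turner's differential, and $\nu$ Shumakovitch's operator. On the mod $2$ Khovanov homology of every link,
\[
d_2=[\tau,\beta_o]=[\nu,[\beta_e,\beta_o]].
\]
\item (Proposition~\ref{prop:pos}.) A non-split positive braid link has an odd lift over $\Z$ if and only if it is a connected sum of two-strand torus links. In particular, no link homology over $\Z[H]$ lifts Bar-Natan's theory to the odd one.
\end{itemize}

These results have limits. The criterion for general links is proved over $\Z/4$; over $\Z$ we obtain only its necessity. We lift $\Cx_\tot$ only modulo $W^2$. Also, the failure of a lift for one knot such as $T(3,4)$ can be extracted from existing computations. What is new is the identification of the obstruction for all links, and its consequences.

\subsection*{Motivation}
The higher terms in \cite{SSS} rest on one fact: the pieces of Bar-Natan's perturbation at the individual crossings commute and square to zero, so that their products serve as divided powers. Over $\F_2$ one cannot tell commuting from anticommuting. In the even integral theory the pieces anticommute, as they must if the perturbation is to square to zero. We find that in the odd theory they commute. The square of the perturbation is then twice its divided square, which is the first of the new terms of \cite{SSS}.

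Dividing the square of a lifted differential by the defining equation of a hypersurface, here $2H$, is a construction of Eisenbud \cite{Eis}. The closest earlier work on signs is \cite{Bei}, where Szab\'o's maps and edge homotopies are lifted to the odd theory. We do not use its results.

\section{Background}\label{sec:back}

Fix a link diagram $D$ of a link $L$. We write $[f,g]=fg+gf$ for maps defined over $\F_2$.

\begin{enumerate}[label=(X-\arabic*),leftmargin=*]
\item Each crossing $c$ has a surgery arc in its $0$-resolution, which we also call $c$. We fix an orientation of every such arc. The dual arc $c^*$ in the $1$-resolution is oriented by turning $c$ counter-clockwise through $90^\circ$.
\item For a resolution $u$, let $\oCx_u$ be the exterior algebra over $\Z$ on its circles. Set $\oCx=\bigoplus_u\oCx_u$ and $\Cx=\oCx/2$, with the usual bigrading. We write exterior products by juxtaposition. Let $P$ act by $(-1)^k$ on exterior degree $k$.
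\item On a face of the cube, a circle is \emph{passive} if it meets none of the arcs of that face. Every edge map $f$ below, except those involving $P$, is extended over passive circles by $f(\omega\zeta)=f(\omega)\zeta$. Two such maps $f,f'$ with disjoint sets of active circles satisfy $ff'=(-1)^{|f||f'|}f'f$, where $|f|$ is the change in exterior degree.
\item If $D$ has a basepoint, the monomials containing the marked circle span the reduced subcomplex. Over $\F_2$ its homology injects into $\Kh(L;\F_2)$ \cite{Sh1}.
\end{enumerate}

\begin{definition}[\cite{SSS}]
The complex $\Cx_\tot$ is $\Cx[H,W]$ with the differential
\[
\delta_\tot=\sum_{k\geq1}W^{k-1}(\dd_k+H\hh_k).
\]
Here $H$ and $W$ have bigradings $(0,-2)$ and $(-1,-2)$, and $\dd_k,\hh_k$ are supported on the $k$-dimensional faces. The map $\dd_1$ is Khovanov's differential, and the other $\dd_k$ are Szab\'o's maps.

We have $\hh_1=\sum_c\hh_c$. On a merge at $c$, the only nonzero value of $\hh_c$ on the active circles is $a_1a_2\mapsto a$. On a split it is $1\mapsto1$. The $\hh_c$ commute, and $\hh_k$ is the sum of their products over the $k$-element sets of crossings \cite[Section~3]{SSS}. We put
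\[
\delta_\BN=\dd_1+H\hh_1,\qquad \Cx_\BN=(\Cx[H],\delta_\BN),\qquad \Omega=\dd_2+H\hh_2.
\]
\end{definition}

We need $\dd_2$ explicitly. Consider a square face with arcs $c,c'$. If its active part is disconnected, then $\dd_2=0$. Otherwise it is of one of five kinds. We call the starting circles $A,B,C$ and the ending circles $y$ or $y_1,y_2,y_3$.

When $c$ joins two different starting circles, put $\alpha=1$ if it points from the earlier letter to the later one, and $\alpha=-1$ otherwise. When $c^*$ joins two different ending circles, put $\gamma=1$ if it points from the smaller index to the larger one, and $\gamma=-1$ otherwise. Define $\alpha',\gamma'$ from $c'$ in the same way.

\begin{definition}[\cite{Sz}]\label{def:d2}
The nonzero values of $\dd_2$ on the active circles are as follows.
\begin{enumerate}[label=(F-\arabic*),leftmargin=*]
\item\label{MM} The arc $c$ joins $A$ and $B$, and $c'$ joins $B$ and $C$. Then $AC\mapsto y$ if $\alpha\neq\alpha'$.
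\item\label{SS} There is one starting circle, $c^*$ joins $y_1$ and $y_2$, and $c'^*$ joins $y_2$ and $y_3$. Then $1\mapsto y_2$ if $\gamma\neq\gamma'$.
\item\label{MS} The arc $c$ joins $A$ and $B$, the arc $c'$ has both ends on $A$, and $B$ becomes part of $y_1$. Then $B\mapsto y_1$ if $\alpha\gamma'=-\eta$.
\item\label{PP} Both arcs join $A$ and $B$. Then $1\mapsto1$ if $\alpha=\alpha'$, and $AB\mapsto y_1y_2$ if $\alpha\neq\alpha'$.
\item\label{LB} Both arcs have their ends on $A$, and the ends alternate. After surgery along $c$, the arcs $c^*$ and $c'$ join the same two circles. Put $\mu=1$ if they point the same way and $\mu=-1$ otherwise. Then $1\mapsto1$ and $A\mapsto y$ if $\mu=\mu_0$.
\end{enumerate}
Here $\eta$ and $\mu_0$ are universal signs, fixed by the orientation conventions of \cite{Sz}. Their values will not matter.
\end{definition}

In the terminology of \cite{SSS}, the first three cases are of Type~E, the fourth is of Type~A or~B, and the last is of Types~C and~D.

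We record two consequences of planarity. In \ref{PP}, if the two arcs point the same way, then one dual arc points towards the ending circle between them and the other points away from it. Hence
\begin{equation}\label{eq:planar}
\gamma\gamma'=-\alpha\alpha'.
\end{equation}
In \ref{LB}, the sign $\mu$ does not change when $c$ and $c'$ exchange roles. To see this, let $c$ run inside a round circle from its west point to its east point, and let $c'$ run outside from north to south. Both ways of computing $\mu$ give $-1$, and reversing either arc changes both.

\begin{definition}[\cite{ORS}]\label{def:odd}
On a merge, the odd edge map $d_c$ is the algebra map identifying the two circles. On a split with $c^*$ pointing from $a_1$ to $a_2$, it is left multiplication by $a_1-a_2$, so that $1\mapsto a_1-a_2$ and $a\mapsto a_1a_2$.

There is an assignment of signs $\epsilon$ to the edges whose product $\lambda$ around a square is as follows:
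\begin{itemize}
\item $\lambda=-1$ if the two composites are equal and nonzero;
\item $\lambda=1$ if they are opposite and nonzero;
\item $\lambda=\mu\mu_0$ in case \ref{LB}, where both composites vanish.
\end{itemize}
The last condition selects one of the two types of assignment in \cite{ORS}, and we use that type throughout. The odd differential is $\od_1=\sum\epsilon\,d_c$, summed over all edges. Its homology is $\Kh_o(L)$.
\end{definition}

\section{Construction}\label{sec:con}

\begin{definition}
On a merge with $c$ pointing from $a_1$ to $a_2$, let $h_c(a_1a_2)=a$. On a split, let $h_c(1)=\eta$. Let $h_c$ vanish on the other monomials in the active circles, and put $k_c=h_cP$. Let $\oh_c$ be the sum of the maps $\epsilon\,k_c$ over all edges in the direction $c$. Set
\[
\oh_1=\sum_c\oh_c,\qquad \oD=\od_1+H\oh_1.
\]
\end{definition}

\begin{proposition}\label{prop:main}
There are integral lifts $\od_2$ of $\dd_2$ and $\oh_2$ of $\hh_2$ such that
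\begin{equation}\label{eq:main}
\od_1\oh_1+\oh_1\od_1=2\od_2,\qquad \oh_1^{\,2}=2\oh_2.
\end{equation}
Thus $\oD^{\,2}=2H\oO$, where $\oO=\od_2+H\oh_2$.
\end{proposition}

The proof occupies the end of this section. We first note that the proposition lifts $\Cx_\tot/W^2$ to the integers. Since $\oD$ commutes with its own square, it commutes with $\oO$. Therefore the map
\[
x+Wx'\longmapsto(\oD x-2Hx')+W(\oO x-\oD x')
\]
is a differential on $\oCx[H]\oplus W\oCx[H]$. Modulo $2$ it is $\delta_\BN+W\Omega$.

\begin{example}
Take the two-crossing diagram of the positive Hopf link, with both arcs pointing from $A$ to $B$. Then $\lambda=1$, so we may take all edge signs positive. Indicating resolutions by superscripts, we have $\oD(1^{00})=1^{10}+1^{01}$. The contributions of $\od_1$ to $\oD^{\,2}(1^{00})$ cancel, while those of $\oh_1$ add up to $2H\eta\,1^{11}$. The term $1^{00}\mapsto1^{11}$ is Szab\'o's Type~A term.
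\end{example}

\begin{lemma}\label{lem:far}
On a square with disconnected active part,
\[
d_{c'}k_c=-\lambda\,k_cd_{c'},\qquad k_{c'}d_c=-\lambda\,d_ck_{c'},\qquad k_{c'}k_c=\lambda\,k_ck_{c'}.
\]
\end{lemma}

\begin{proof}
Let $p=0$ if $c$ is a merge and $p=1$ if it is a split, and define $p'$ likewise. Then $d_c$ has parity $p$, the map $h_c$ has parity $p+1$, and $\lambda=-(-1)^{pp'}$. We compute
\[
h_cPd_{c'}=(-1)^{p'+(p+1)p'}d_{c'}h_cP=(-1)^{pp'}d_{c'}h_cP.
\]
This gives the first identity, and the second follows by symmetry. Next, $k_ck_{c'}=(-1)^{p'+1}h_ch_{c'}$ and $k_{c'}k_c=(-1)^{p+1}h_{c'}h_c$. These differ by the sign $(-1)^{p+p'+(p+1)(p'+1)}=\lambda$.
\end{proof}

The next lemma is the integral form of the commutation relation of \cite{SSS}.

\begin{lemma}\label{lem:comm}
We have $\oh_c^{\,2}=0$ and $\oh_c\oh_{c'}=\oh_{c'}\oh_c$.
\end{lemma}

\begin{proof}
The first statement is clear. For the second we need $k_{c'}k_c=\lambda k_ck_{c'}$ on each square. By Lemma~\ref{lem:far} we may assume that the active part is connected.

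In \ref{MM} we have $\lambda=-1$, and both composites vanish except on $ABC$. There $k_{c'}k_c(ABC)=-\alpha\alpha'y$ and $k_ck_{c'}(ABC)=\alpha\alpha'y$. In \ref{SS} we have $\lambda=1$, and both composites send $1\mapsto1$ and $A\mapsto0$.

In the other three cases, each path consists of a merge and a split sharing a circle. The image of $k$ under a merge contains the merged circle, so $k$ kills it when that circle is split. The image of $k$ under a split contains neither new circle, so $k$ kills it when one of them is merged. Both composites are therefore zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\oh_2$ be the sum of $\oh_c\oh_{c'}$ over unordered pairs of distinct crossings. It lifts $\hh_2$, and Lemma~\ref{lem:comm} gives $\oh_1^{\,2}=2\oh_2$.

On a square, the map $\od_1\oh_1+\oh_1\od_1$ is, up to an overall sign,
\[
S=(d_{c'}k_c+k_{c'}d_c)+\lambda\,(d_ck_{c'}+k_cd_{c'}).
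\]
We must show that $S$ is divisible by $2$ and that $S/2$ reduces to $\dd_2$. If the active part is disconnected, then $S=0$ by Lemma~\ref{lem:far}. Otherwise we may discard the passive circles, since they contribute the same sign to all four terms. We go through the five cases.

\emph{Case \ref{MM}.} Here $\lambda=-1$. All four terms vanish outside exterior degree two. On $AB$, the nonzero terms are $d_{c'}k_c(AB)=k_cd_{c'}(AB)=\alpha y$, and they cancel. The same happens on $BC$. On $AC$, the nonzero terms are $k_{c'}d_c(AC)=\alpha'y$ and $k_cd_{c'}(AC)=\alpha y$. Hence
\[
S(AC)=(\alpha'-\alpha)\,y.
\]

\emph{Case \ref{SS}.} Here $\lambda=1$, and all four terms vanish on $A$. On $1$ the two paths give
\begin{align*}
(d_{c'}k_c+k_{c'}d_c)(1)&=\eta\gamma'(y_2-y_3)-\eta\gamma y_1,\\
(d_ck_{c'}+k_cd_{c'})(1)&=\eta\gamma(y_1-y_2)+\eta\gamma'y_3.
\end{align*}
Hence
\[
S(1)=\eta(\gamma'-\gamma)\,y_2.
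\]

\emph{Case \ref{MS}.} Here $\lambda=-1$. Let $A_1,A_2$ be the circles into which $c'$ splits $A$, with $A_1$ meeting $c$. All four terms vanish on $A$. On $1$, the nonzero terms are $k_{c'}d_c(1)=d_ck_{c'}(1)=\eta$, and they cancel. On $AB$, the nonzero terms are
\[
d_{c'}k_c(AB)=\alpha\gamma'y_1y_2,\qquad k_cd_{c'}(AB)=-h_c(\gamma'A_1A_2B)=\alpha\gamma'y_1y_2,
\]
and they cancel too. On $B$, the nonzero terms are $d_ck_{c'}(B)=-\eta y_1$ and $k_cd_{c'}(B)=\alpha\gamma'y_1$. Hence
\[
S(B)=(\eta-\alpha\gamma')\,y_1.
\]

\emph{Case \ref{PP}.} By \eqref{eq:planar} we have $\lambda=-\gamma\gamma'=\alpha\alpha'$ and $\alpha'\gamma=-\alpha\gamma'$. All four terms vanish on $A$ and on $B$. Each path sends $1$ to $\eta$. The two paths send $AB$ to $\alpha\gamma'y_1y_2$ and $\alpha'\gamma y_1y_2$. Hence
\[
S(1)=\eta(1+\alpha\alpha'),\qquad S(AB)=\alpha\gamma'(1-\alpha\alpha')\,y_1y_2.
\]

\emph{Case \ref{LB}.} Here $\lambda=\mu\mu_0$. Each path sends $1$ to $\eta$. Since $\mu$ is symmetric in the two arcs, each path sends $A$ to $\mu y$. Hence
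\[
S(1)=\eta(1+\mu\mu_0),\qquad S(A)=\mu(1+\mu\mu_0)\,y.
\]

In every case the coefficients of $S$ are $0$ or $\pm2$. They are nonzero exactly under the conditions of Definition~\ref{def:d2}.
\end{proof}

\section{Invariance}\label{sec:inv}

The coefficient of $W$ in $\delta_\tot^2=0$ says that $\Omega$ is a chain map from $\Cx_\BN$ to itself, of bigrading $(2,2)$. Call $D$ \emph{unobstructed} if $\Omega$ is null-homotopic over $\F_2[H]$.

\begin{proposition}\label{prop:inv}
The diagram $D$ is unobstructed if and only if $\Cx_\tot/W^2$ is homotopy equivalent to $\Cx_\BN[W]/W^2$ over $\F_2[H,W]/W^2$. In particular, the condition depends only on $L$.
\end{proposition}

\begin{proof}
If $\Omega=[\delta_\BN,K]$, then $1+WK$ is an isomorphism between the two complexes. Conversely, let $f_0+Wf_1$ be an equivalence from the first complex to the second. Then $f_0$ is a homotopy equivalence of $\Cx_\BN$, and $f_0\Omega=[\delta_\BN,f_1]$. So $\Omega$ is null-homotopic. The last statement holds because the homotopy type of $\Cx_\tot$ over $\F_2[H,W]$ is a link invariant \cite[Section~4]{SSS}.
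\end{proof}

\section{Properties}\label{sec:prop}

\begin{definition}
Let $R$ be $\Z$ or $\Z/4$. An \emph{odd lift over $R$} consists of a finitely generated bigraded free complex $E$ over $R[H]$ and homotopy equivalences
\[
f\colon E/2\to\Cx_\BN,\qquad g\colon E/H\to(\oCx,\od_1)\otimes R,
\]
which induce the same map from the homology of $E/(2,H)$ to $\Kh(L;\F_2)$.
\end{definition}

\begin{proposition}\label{prop:lift}
An odd lift over $\Z/4$ exists if and only if $L$ is unobstructed.
\end{proposition}

\begin{proof}
For an endomorphism $K$ of $\Cx[H]$ of bigrading $(1,2)$, Proposition~\ref{prop:main} gives
\begin{equation}\label{eq:correct}
(\oD+2HK)^2=2H\bigl(\Omega+[\delta_\BN,K]\bigr)\quad\text{over }(\Z/4)[H].
\end{equation}
So a null-homotopy $K$ of $\Omega$ gives an odd lift, with $f$ and $g$ the identity.

Conversely, let $(E,f,g)$ be an odd lift. Every finitely generated bigraded free complex over $\F_2[H]$ is the sum of a minimal complex and copies of $\F_2[H]\xrightarrow{1}\F_2[H]$. An equivalence between minimal complexes is an isomorphism. After adding such contractible summands to both sides, and their evident lifts to $E$ and $\oCx[H]$, we may therefore assume that $f$ is an isomorphism. We extend $\oO$ by zero on the new summands, so that \eqref{eq:correct} still holds.

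Lift $f$ to an isomorphism of free $(\Z/4)[H]$-modules. The differential of $E$ then takes the form
\[
\oD+2K_0+2HK_1,
\]
where $K_0$ does not involve $H$.

The reduction of $g$ modulo $2$ induces the identity on homology. Since $\F_2$ is a field, it is homotopic to the identity. Lifting the homotopy, we may assume that $g=1+2M$. As $g$ is a chain map, $K_0=[\dd_1,M]$. Conjugating by $1+2M$ thus puts the differential of $E$ in the form $\oD+2HK$.

Now \eqref{eq:correct} gives $\Omega=[\delta_\BN,K]$. Restricting and projecting to the summand $\Cx_\BN$ finishes the proof.
\end{proof}

We next pass to $\Kh(L;\F_2)$. The maps $\dd_2$ and $\hh_1$ induce Szab\'o's differential $d_2$ and Turner's differential $\tau$ \cite{Tur}. Setting $H=0$ in a null-homotopy of $\Omega$ shows that
\begin{equation}\label{eq:nec}
L\text{ unobstructed}\ \Longrightarrow\ d_2=0.
\end{equation}
Let $\nu$ be induced by the derivation of $\Cx$ sending each circle to $1$. Shumakovitch proved that $\tau=[\nu,\beta_e]$ \cite{Sh2}.

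\begin{proposition}\label{prop:d2}
On $\Kh(L;\F_2)$ we have $d_2=[\tau,\beta_o]=[\nu,[\beta_e,\beta_o]]$. The first equality also holds on reduced homology.
\end{proposition}

\begin{proof}
Let $z\in\oCx$ lift a mod $2$ cycle, and write $\od_1z=2z'$. Then $\beta_o[z]=[z']$. By \eqref{eq:main},
\[
\od_1(\oh_1z)=2\,(\od_2z-\oh_1z').
\]
This says that $\beta_o\tau[z]=d_2[z]+\tau\beta_o[z]$. All the maps used preserve the reduced subcomplex, so the argument applies there too.

Let $\iota$ be contraction with the functional that takes the value $1$ on every circle. It commutes with merges and anticommutes with splits. Hence $\iota P$ is a chain map of $(\oCx,\od_1)$ lifting $\nu$, and so $[\nu,\beta_o]=0$. The Jacobi identity now gives
\[
[\nu,[\beta_e,\beta_o]]=[[\nu,\beta_e],\beta_o]=[\tau,\beta_o].\qedhere
\]
\end{proof}

Thus Szab\'o's third page can be computed from edge maps alone. The rank of a Bockstein is the number of $\Z/2$ summands in the integral homology, which gives the following bounds.

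\begin{corollary}\label{cor:torsion}
If $d_2$ has rank $r$, then $\Kh_o(L)$ has at least $r/2$ summands $\Z/2$, and $\Kh(L;\Z)$ has at least $r/4$. If $r>0$, then $\beta_e$ and $\beta_o$ do not commute.\qed
\end{corollary}

\section{Positive braids}\label{sec:pos}

\begin{proposition}\label{prop:pos}
For a non-split closure $L$ of a positive braid, the following are equivalent.
\begin{enumerate}[label=(P-\arabic*),leftmargin=*]
\item\label{p1} $L$ is a connected sum of two-strand torus links, the unknot being allowed.
\item\label{p2} $\Kh_o(L)$ is torsion-free.
\item\label{p3} $L$ has an odd lift over $\Z$.
\item\label{p4} $L$ is unobstructed.
\item\label{p5} Szab\'o's differential $d_2$ vanishes for $L$.
\end{enumerate}
\end{proposition}

Deleting a letter from a positive braid word amounts to taking a $0$-resolution. This defines a quotient map of complexes that commutes with $\dd_1$ and $\dd_2$. We call a composite of such maps a \emph{deletion map}. Basepoints are placed on the closing arcs.

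We use one published computation. The reduced mod $2$ homology of $T(3,4)$ has rank five, in bigradings
\[
(0,6),\ (2,10),\ (3,12),\ (4,12),\ (5,16),
\]
and $d_2$ is nonzero on the class in bigrading $(2,10)$ \cite{Seed}.

\begin{lemma}\label{lem:T33}
The reduced mod $2$ homology of $T(3,3)$ is one-dimensional in homological degree two, and $d_2$ is nonzero there.
\end{lemma}

\begin{proof}
Delete the last two letters of $(\sigma_1\sigma_2)^4$, one at a time. In each case the $1$-resolution contains a turnback next to the full twist $(\sigma_1\sigma_2)^3$, and it is an unlink. In any orientation, one strand of the full twist runs against the other two, so the diagram has at least four negative crossings. The kernel of each deletion map therefore has homology only in degrees five and higher. So the deletion map from $T(3,4)$ to $T(3,3)$ is bijective on homology in degree two and injective in degree four.
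\end{proof}

\begin{lemma}\label{lem:minor}
Suppose that deleting letters from a positive braid word yields a word in $\sigma_1,\sigma_2$ whose closure as a $3$-braid is $T(3,3)$. Then $d_2\neq0$ for the closure of the original word.
\end{lemma}

\begin{proof}
For any positive word, order its letters from first to last. Let $z$ be the sum of the following generators of homological degree two.
\begin{itemize}[leftmargin=*]
\item For each pair $c<c'$ of copies of the same $\sigma_i$, resolve both by the $1$-resolution. Take the product of all circles except the one that runs between $c$ and $c'$ and avoids the closing arcs.
\item For each pair $c<c'$ with $c$ a copy of $\sigma_i$ and $c'$ a copy of $\sigma_{i+1}$, resolve both by the $1$-resolution. Take the product of all circles.
\end{itemize}
The element $z$ lies in the reduced subcomplex, and deletion maps carry it to the corresponding element for the shorter word. We check that $\dd_1z$ vanishes at every triple of crossings.

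Suppose that all three are copies of $\sigma_i$. Let $I_1,I_2$ be the circles between consecutive ones, and let $O$ be the remaining circle on these two strands. The three pairs contribute $I_2O$, $I_1O$ and $(I_1+I_2)O$, times the other circles. The sum is zero.

Suppose that the triple consists of copies $c<c'$ of $\sigma_i$ and a copy $e$ of $\sigma_{i\pm1}$. The pair $\{c,c'\}$ contributes the product of all circles if $c<e<c'$, and zero otherwise. Each of $\{c,e\}$ and $\{c',e\}$ contributes that same product if it occurs in $z$. Exactly one of the two occurs if and only if $c<e<c'$. So the sum is again zero.

For any other triple, every contribution merges two circles that both appear in the monomial, and so vanishes.

Thus $z$ is a cycle. For the word $\sigma_1^2$ it is not a boundary in the reduced complex, where the only nonzero boundary in degree two is the product of both circles. A positive word for $T(3,3)$ contains $\sigma_1$ at least twice, so for such a word $z$ represents the nonzero class of Lemma~\ref{lem:T33}. Additional trivial strands are passive. Hence a deletion map carries $d_2[z]$ to a nonzero class.
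\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
The links in \ref{p1} are non-split and alternating, so they satisfy \ref{p2} by \cite{ORS}.

Assume \ref{p2}. The complex $\Cx_\BN$ is homotopy equivalent to a sum of shifted copies of $\F_2[H]$ and of $\F_2[H]\xrightarrow{H^k}\F_2[H]$ with $k\geq1$. Let $E$ be the same sum over $\Z[H]$. Then $E/H$ has zero differential, and $E/(2,H)$ is identified with $\Kh(L;\F_2)=\Kh_o(L)/2$. Since $GL_N(\Z)\to GL_N(\F_2)$ is onto, this identification lifts to a bigraded isomorphism $E/H\to\Kh_o(L)$. Choosing cycle representatives turns it into the required equivalence $g$. This proves \ref{p3}.

Proposition~\ref{prop:lift} shows that \ref{p3} implies \ref{p4}, and \eqref{eq:nec} shows that \ref{p4} implies \ref{p5}.

We deduce \ref{p1} from \ref{p5} by induction on the number $n$ of strands. There is nothing to prove for $n\leq2$. For $n\geq3$, every generator occurs because $L$ is non-split. Ignoring all letters but $\sigma_1$ and $\sigma_2$ leaves a cyclic word
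\[
\sigma_1^{a_1}\sigma_2^{b_1}\cdots\sigma_1^{a_m}\sigma_2^{b_m},\qquad a_j,b_j\geq1.
\]
Since $\sigma_1$ commutes with the ignored letters, each block of $\sigma_1$'s can be gathered next to either neighbouring $\sigma_2$.

The words $(\sigma_1\sigma_2)^3$, $(\sigma_1^2\sigma_2)^2$ and $(\sigma_1\sigma_2^2)^2$ all close up to $T(3,3)$. By Lemma~\ref{lem:minor}, either $m=1$, or $m=2$ with some $a_j=1$ and some $b_k=1$.

If $m=2$, one of the relations
\[
\sigma_1\sigma_2\sigma_1^a=\sigma_2^a\sigma_1\sigma_2,\qquad \sigma_1^a\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2^a
\]
produces a positive word with a single $\sigma_1$. We destabilize and apply the induction hypothesis.

If $m=1$, then $L=T(2,a_1)\#L'$, where $L'$ is a non-split closure of a positive braid on $n-1$ strands. Gather the $\sigma_1$'s and delete all but one, obtaining a diagram of $L'$ with a kink. We claim that this deletion map is onto in homology.

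Given a cycle for the $(n-1)$-strand diagram of $L'$, split off a small circle at the site of the connected sum. Regard the result as lying over the $0$-resolutions of all the $\sigma_1$'s. It is a cycle for every value of $a_1$, since splitting and then merging gives zero over $\F_2$. The construction commutes with the deletion map, and for $a_1=1$ it is the Reidemeister~I quasi-isomorphism. This proves the claim. Hence $d_2$ vanishes for $L'$, and the induction is complete.
\end{proof}

Section~\ref{sec:con} shows what takes the place of an odd Bar-Natan complex to first order: one adjoins Szab\'o's variable $W$ and lets its boundary be $\pm2H$. We have not proved that the whole of $\Cx_\tot$ lifts in this sense. Doing so would require the signs of \cite{Bei} to be compatible with the products of the maps $\oh_c$ on faces of every dimension.

\end{document}
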